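# Instance-Optimal Safe Opponent Exploitation in Extensive-Form Games with Partial Observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** An equilibrium strategy protects an agent in a zero-sum game, but it may win very little from a weak opponent. Learning to exploit the opponent requires leaving equilibrium, often without seeing the opponent's private information. We study exploitation under a risk constraint: against every adaptive opponent, the agent's total expected payoff may fall at most $B$ below what the game value guarantees. We give a polynomial-time algorithm that meets this constraint in every extensive-form game with perfect recall, whatever private information is revealed, and that is nearly optimal against each fixed opponent individually. With $N$ observable outcomes and $T$ plays, its regret is at most $\tilde O(N)$ times that of the best agent that is told the opponent's strategy in advance and has budget $B/\tilde O(N)$, plus $\tilde O(\sqrt{NT})$. All three occurrences of $N$ are necessary. We also characterize the opponents that can be exploited at arbitrarily small risk, and we prove a dichotomy for games: either constant risk is compatible with regret $\tilde O(\sqrt T)$ against all opponents, or the optimal regret is $\tilde\Theta(T/B)$.

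## 1 Introduction

Extensive-form games (EFGs) describe interactions in which agents move in turn, chance intervenes, and some information is private. In the two-player zero-sum case, near-exact equilibria can be computed at the scale of limit Texas Hold'em (Bowling et al. 2015). An equilibrium strategy secures the value of the game against anyone. Against a flawed opponent, however, it may collect none of the additional payoff on offer.

An agent that wants this payoff has two objectives: to learn a best response, and to avoid being exploited in the process. These conflict. The opponent may feign a weakness and then punish the response, and a real weakness may show only after an action that no equilibrium takes. Partial observations add to the difficulty. In poker a folded hand is not shown, so the agent can profit from a mistake without ever seeing it.

One approach is to learn first. Davis, Waugh, and Bowling (2019) play a random probe strategy, turn their partial observations into constraints on the opponent's strategy, and solve the constrained game. They prove convergence to a best response, but they bound neither the rate nor the losses of the probe. No-regret algorithms supply a rate (Bai et al. 2022), but limit the loss over $T$ plays only to order $\sqrt T$.

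A second approach is to constrain the risk directly, letting the agent stake only a small allowance and what it has already won (McCracken and Bowling 2004; Ganzfried and Sandholm 2015). These methods are provably safe, but have no regret guarantee. Müller et al. (2025) obtain constant risk together with $\tilde O(\sqrt T)$ regret when the agent has an equilibrium strategy that plays every action with positive probability. That assumption fails in Kuhn poker, and in any game with a strictly dominated action. For general games it has not been known, to our knowledge, which opponents can be exploited safely or how quickly.

In this work we answer both questions. Our algorithm, Certified Bankroll Exploitation (CBE), meets any positive risk budget. Against every fixed opponent it competes with the best safe agent designed for that opponent, and it loses only factors that are unavoidable up to logarithms (Theorem 1 and Proposition 4). The analysis identifies a single obstacle to safe exploitation, which we call *camouflage*. An opponent can be exploited at arbitrarily small risk exactly when it is not camouflaged (Theorem 2). Whether a game has a camouflaged opponent determines its worst-case tradeoff between risk and regret (Theorem 3).

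## 2 Background

We consider a finite two-player zero-sum EFG with perfect recall. The *agent* knows the game and plays $T$ repetitions of it, called *hands*, against an *opponent*.

### 2.1 Strategies and observations

We use the sequence form (von Stengel 1996). The agent's strategies form a polytope $\mathcal X$ and the opponent's form a polytope $\mathcal Y$. Under $(x,y)$, terminal history $z$ occurs with probability $\pi_c(z)x_zy_z$. The three factors are the probabilities that chance, the agent and the opponent play their parts of $z$. We allow $\mathcal X$ to be cut down by any feasible set of linear strategy constraints.

Utilities $u(z)$ are shifted and scaled so that $|u(z)|\le1$ and the value $\max_x\min_y u(x,y)$ is $0$. The equilibrium strategies form polytopes $\mathcal X^*$ and $\mathcal Y^*$. The *exploitability* of $y$ is $e(y)=\max_{x\in\mathcal X}u(x,y)\in[0,1]$, and $y$ is *exploitable* if $e(y)>0$.

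When a hand ends at $z$, the agent sees a *signal* $o(z)$. We assume only that the signal determines the agent's own sequence of information sets and actions, and its utility. In poker, the signal consists of the agent's cards, the public actions, and the opponent's cards if there is a showdown.

We can therefore write $x_o$ and $u_o$ for a signal $o$. With $s_o(y)=\sum_{z:\,o(z)=o}\pi_c(z)y_z\in[0,1]$, the signal distribution and expected utility are
$$P_{x,y}(o)=x_os_o(y),\qquad u(x,y)=\sum_o x_os_o(y)u_o .$$
We discard signals with $x_o=0$ throughout $\mathcal X$, and let $N$ be the number that remain.

### 2.2 Safety and regret

On hand $t$ the agent chooses $x_t\in\mathcal X$ from its past signals and a private random seed. The opponent then chooses $y_t\in\mathcal Y$, possibly using $x_t$ and the entire past. An opponent is *fixed* if $y_t=y$ for all $t$. An agent is **$B$-safe** if, against every opponent,
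$$\mathbb E\sum_{t=1}^n u(x_t,y_t)\ge -B\qquad\text{for all }n\le T. \tag{1}$$
It is *weakly* $B$-safe if (1) holds against every fixed opponent. Its *regret* is
$$\max_{x\in\mathcal X}\ \mathbb E\sum_{t=1}^T\big[u(x,y_t)-u(x_t,y_t)\big].$$

A safe agent cannot always have small regret, so we need a benchmark that accounts for safety. Let $R_T^*(y;b)$ be the infimum, over all weakly $b$-safe agents, of the regret against the fixed opponent $y$. These agents may be designed for $y$ and have unlimited computation. They have nothing to learn about $y$, and need only guard against being wrong.

## 3 Exploiting opponents under a risk constraint

Throughout, $T\ge N$ and $0<B\le\sqrt{NT}$. We set
$$\Lambda=\lceil\ln(8NT^2/B)\rceil,\qquad K=28N\Lambda,\qquad \theta=B/(8T).$$
We explain the idea of the algorithm first, and then state it and its guarantees.

### 3.1 Intuition

To risk only what it has won, the agent needs an account of its winnings. Realized payoffs are too noisy for this purpose, since they fluctuate by $\sqrt T$ even at equilibrium. We instead let the agent design its own account.

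Along with a strategy $x$, the agent announces a *credit* $c(o)$ for each signal. The credit is *certified* if
$$\sum_o P_{x,y'}(o)\,c(o)\le u(x,y')\qquad\text{for every }y'\in\mathcal Y. \tag{2}$$
The *bankroll* is $B$ plus the sum of past credits. If all credits are certified and the bankroll never becomes negative, the agent is $B$-safe. A certified credit need not resemble the payoff. For example, it can include a side bet that the opponent folds more often than any equilibrium would.

An agent with a bankroll of order $L$ should choose a credit with high mean, subject to a variance penalty of order $1/L$. Dualizing (2) in this problem leads to the *growth rate*
$$g_y(L)=\min_{y'\in\mathcal Y}\max_{x\in\mathcal X}\big[u(x,y')+L\,h_x(y,y')\big], \tag{3}$$
where $h_x(y,y')=\sum_o x_o\big(\sqrt{s_o(y)}-\sqrt{s_o(y')}\big)^2$ is the squared Hellinger distance between the two signal distributions. This is a game in which the opponent may depart from $y$, but pays for any departure the agent can observe. The function $g_y$ is nondecreasing, and $0\le g_y\le e(y)$.

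Doubling a bankroll of size $L$ should take about $L/g_y(L)$ hands. We show that no safe agent can pass this level much faster, and that an agent who does not know $y$ can pass it at a cost of a factor $\tilde O(N)$ in time and bankroll. Once the bankroll reaches $\sqrt{KT}$, it covers the losses of ordinary no-regret learning.

### 3.2 Certified bankroll exploitation

For each signal $o$, choose a strategy in $\mathcal X$ that maximizes $x_o$. Let $x^c$ be the average of these $N$ strategies, and let $\mathcal X_\theta=(1-\theta)\mathcal X+\theta x^c$.

At *stake* $L$, we use credits of the form $c(o)=L(r+q_o/x_o)$. The triple $z=(x,q,r)$ ranges over the polytope $\mathcal D_L$ defined by
$$x\in\mathcal X_\theta,\qquad |q_o|\le2x_o\ \ \forall o,\qquad -2-\tfrac1L\le r\le \tfrac1Lu(x,y')-\langle q,s(y')\rangle\ \ \forall y'\in\mathcal Y .$$
The last inequality is exactly (2). Let $\psi(x_o,q_o)=q_o-q_o^2/(4x_o)$, which is concave, and let $J$ be the least integer with $2^JB\ge\sqrt{KT}$.

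**Algorithm 1: CBE.** For phases $j=0,1,\dots,J$:

1. Set $W_j=2^jB$, $L_j=W_j/(2K)$, $C_j=0$, and $S_o=0$ for all $o$.
2. For $n=1,2,\dots$, while hands remain and either $j=J$ or $C_j<W_j$:
   - (a) Choose $(x,q,r)\in\mathcal D_{L_j}$ to maximize
   $$F_n(x,q,r)=nr+\sum_oS_o\,\psi(x_o,q_o)+18\sum_o\ln x_o .$$
   - (b) Play $x$ and observe the signal $o$.
   - (c) Add $L_j(r+q_o/x_o)$ to $C_j$, and add $1/x_o$ to $S_o$.

Step (a) need not be exact. Any $z\in\mathcal D_{L_j}$ with $\langle\nabla F_n(z),z'-z\rangle\le1/T$ for all $z'\in\mathcal D_{L_j}$ will do.

The vector $S$ is an importance-weighted model of the opponent, built only from what is observed. Step (a) chooses the strategy and the credit together, and its logarithmic term drives exploration. Each phase before the last tries to double the bankroll.

### 3.3 Theoretical analysis

Our main result compares CBE with the best safe agent for each opponent.

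**Theorem 1.** *CBE is $B$-safe, and on rational inputs it runs in time polynomial in the input length and $T$. There is an absolute constant $C$ such that, for every game, every signal function and every $y\in\mathcal Y$, the regret of CBE against the fixed opponent $y$ is at most*
$$C\,N\Lambda^2\;R_T^*\!\Big(y;\frac{B}{CN\Lambda}\Big)+C\,\Lambda\sqrt{NT}. \tag{4}$$

The theorems are proved in the appendix. Bound (4) contains no condition number, minimum action probability or identifiability assumption. The benchmark must be safe only against fixed opponents, while CBE is safe against all of them. Thus an opponent's ability to feign a weakness and later punish the response costs no more than the factors in (4). Apart from the running time, Theorem 1 holds for any compact convex $\mathcal X$, so it also covers convex strategy constraints.

Next we determine when safe exploitation is possible. Call an exploitable $y$ **camouflaged** if there is a *witness* $y'\in\mathcal Y^*$ such that
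$$P_{x,y}=P_{x,y'}\qquad\text{for every best response }x\text{ to }y'.$$
Any experiment that would tell $y$ from its witness loses money against the witness.

**Theorem 2.** *Let $y$ be exploitable.*

*(a) If $y$ is camouflaged, there is a constant $c_y$ such that, for all $b$ and $T$, every weakly $b$-safe agent has total expected payoff at most $c_y\,b\,T$ against $y$.*

*(b) If $y$ is not camouflaged, then for every fixed $B>0$ the regret of CBE against $y$ is $O(\sqrt{T\log T})$, with a constant depending on the game, $y$ and $B$.*

*On rational inputs, which case holds can be decided in polynomial time.*

As the budget tends to zero, the long-run payoff per hand that a safe agent can obtain therefore tends either to all of $e(y)$ or to nothing.

Finally, we consider regret against arbitrary opponents.

**Theorem 3.** *Every game has constants $c_G,C_G>0$ for which the following holds.*

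*(a) If no strategy in $\mathcal Y$ is camouflaged, the regret of CBE against every opponent is at most $C_G\Lambda^{3/2}\sqrt T$.*

*(b) If some strategy is camouflaged and $1\le B\le c_G\sqrt T$, every weakly $B$-safe agent has regret at least $c_GT/B$ against some fixed opponent.*

*In every game, the regret of CBE against every opponent is at most $4KT/B$.*

In case (a) the budget enters only through a logarithm, so even $B=1/T$ gives regret $\tilde O(\sqrt T)$. In case (b) the optimal regret is $\tilde\Theta(T/B)$, and constant risk forces linear regret. There are no intermediate games.

## 4 Related Work

The closest result is that of Müller et al. (2025). They obtain $O(1)$ regret to a given strategy of full support and $\tilde O(\sqrt T)$ regret to all others. Their model allows arbitrary cost vectors, and there full support is necessary, by a lower bound of Lattimore (2015). Theorem 3 shows that for safety in a known game, the dividing line is camouflage instead. Theorems 1 and 2 have no counterpart in their work, though their updates are much cheaper than ours. The $T/B$ tradeoff is familiar from multi-armed bandits (Lattimore 2015; see also Wu et al. 2016). Our contribution there is to identify the games in which it occurs.

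Another line of work limits the exploitability of each strategy played (Johanson, Zinkevich, and Bowling 2007; Li and Huang 2026). Guo (2026) studies how quickly such strategies can reveal behavior hidden by folds. A limit of $\rho$ per hand guarantees only a total loss of $\rho T$, and it excludes best responses whose exploitability exceeds $\rho$.

CBE and its analysis build on several earlier ideas.

- Financing deviations from past winnings is due to McCracken and Bowling (2004) and Ganzfried and Sandholm (2015). Doubling the stake in phases is due to Even-Dar et al. (2008), and is also used by Müller et al.
- Game (3) is a penalized form of the data-constrained game of Davis, Waugh, and Bowling (2019). Its Hellinger penalty, and the resulting lower bound, are in the spirit of the decision-estimation coefficient (Foster et al. 2021).
- The duality between the growth of bets and divergences goes back to Kelly (1956) and underlies testing by betting (Grünwald, de Heide, and Koolen 2024). Orabona and Pál (2016) use betting to bound losses in online learning.
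- Lattimore and Szepesvári (2020) optimize a strategy jointly with an estimator. The logarithmic barrier is a standard bandit regularizer (Wei and Luo 2018).
- A witness is analogous to a confusing parameter of Graves and Lai (1997), and to the beliefs in a self-confirming equilibrium (Fudenberg and Levine 1993).

## 5 Examples

We give three examples. The first shows that Theorem 1 is tight, the second shows why camouflage is defined as it is, and the third is a poker game.

### 5.1 Door game

There are $m\ge2$ drawers and $m$ doors. The opponent secretly puts coins in some drawers and unlocks some doors. The agent tries one drawer or one door and sees only its payoff. A drawer pays $1$ if it has a coin and $0$ otherwise. A door pays $1$ if it is unlocked and $-1$ otherwise. The value is $0$ and $N=4m$.

**Proposition 4.** *Fix any $B$-safe agent in the door game, with $T\ge m$.*

*(a) If $B\le m/2$, it has regret at least $T/2$ against some $y$ with $R_T^*(y;1)=0$.*

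*(b) If $B\le1/4$, it has regret at least $T/2$ against some $y$ with $R_T^*(y;0)\le4T/m$.*

*(c) It has regret $\Omega(\sqrt{mT})$ against some $y$ with $R^*_T(y;0)=0$.*

*Proof.* Let $y_\emptyset$ use no coins and lock every door. Against $y_\emptyset$, the agent tries doors at most $B$ times in expectation.

(a) Against $y_\emptyset$, some door $i$ is ever tried with probability at most $1/2$. Let $y$ unlock only that door. Play against $y$ and $y_\emptyset$ coincides until door $i$ is tried, so the regret is at least $T/2$. An agent that uses door $i$ until its first loss, and drawers afterwards, is $1$-safe and has no regret.

(b) Against $y_\emptyset$, some drawer $i$ is tried at most $T/m$ times in expectation. Let $y$ unlock door $1$ and put a coin in drawer $i$ with probability $p=m/(4T)$. Play coincides with play against $y_\emptyset$ until a door is tried or a coin is found. This happens with probability at most $B+pT/m\le1/2$, so the regret is at least $T/2$.

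Now consider an agent that tries drawer $i$ until it finds a coin, then uses door $1$ until its first loss, and then returns to the drawers for good. Its total payoff is never negative, and its regret against $y$ is at most $1/p$.

(c) With the doors locked and independent random coins, the game is an $m$-armed Bernoulli bandit. Every algorithm has regret $\Omega(\sqrt{mT})$ on some such instance (Auer et al. 2002). Always trying the best drawer is $0$-safe. ∎

Up to logarithms, the three parts show that the reduced budget, the multiplicative factor and the additive term in (4) are each necessary.

### 5.2 Two-bit game

The opponent secretly chooses bits $\alpha$ and $\beta$. The agent can *watch*, which pays $0$ and reveals $\alpha$, or *bet*, which pays $(2\alpha-1+\beta)/2$. Its only equilibrium strategy is to watch. Let $y$ choose $\alpha$ uniformly and set $\beta=1$.

To an agent that watches, $y$ looks exactly like the equilibrium with uniform $\alpha$ and $\beta=0$. This equilibrium is the only possible witness. However, betting is a best response to it, and betting exposes $y$. So $y$ is not camouflaged, and CBE exploits it fully at any positive budget, although equilibrium play yields neither profit nor evidence against it.

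Exploitation is nevertheless slow. For $L\le1/4$, taking $y'$ with $\Pr(\alpha=1)=1/2-2L$ and $\beta=0$ in (3) gives $g_y(L)\le16L^3$. Lemma 5 in the appendix then gives $R_T^*(y;b)=\Omega(\min\{T,b^{-2}\})$ for small $b$ and large $T$.

### 5.3 Opponent modeling in poker

Let the agent be the first player in Kuhn poker (Kuhn 1950), with cards revealed only at showdown. No equilibrium strategy bets the queen, so none has full support. There is, however, an equilibrium strategy that sometimes bets the jack, both bets and checks the king, and checks the queen.

The opponent has six parameters: for each card, the probability of calling a bet and the probability of betting after a check. Showdowns after the agent bets the jack or king identify all three calling probabilities. Showdowns after it checks the queen or king identify all three betting probabilities.

This strategy is a best response to every possible witness, so no opponent is camouflaged. By Theorem 3, the agent can limit its total expected loss to $1/T$ and still have regret $\tilde O(\sqrt T)$ against every opponent.

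## 6 Conclusion

We introduced CBE, an algorithm that meets any positive risk budget and competes, against each fixed opponent, with the best safe agent that knows that opponent. We also characterized the opponents that can be exploited safely and the games in which safety is almost free.

The results assume a known game and measure risk in expectation, and the constants in Theorems 2 and 3 depend on the instance. CBE solves a convex program on every hand, and we have not evaluated it experimentally. It remains open whether the same guarantees can be had with updates as cheap as those of counterfactual regret minimization.

## References

- Auer, P.; Cesa-Bianchi, N.; Freund, Y.; and Schapire, R. 2002. The nonstochastic multiarmed bandit problem. *SIAM J. Comput.* 32.
- Bai, Y.; Jin, C.; Mei, S.; and Yu, T. 2022. Near-optimal learning of extensive-form games with imperfect information. *ICML*.
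- Bochnak, J.; Coste, M.; and Roy, M.-F. 1998. *Real Algebraic Geometry*. Springer.
- Bowling, M.; Burch, N.; Johanson, M.; and Tammelin, O. 2015. Heads-up limit hold'em poker is solved. *Science* 347.
- Davis, T.; Waugh, K.; and Bowling, M. 2019. Solving large extensive-form games with strategy constraints. *AAAI*. arXiv:1809.07893.
- Even-Dar, E.; Kearns, M.; Mansour, Y.; and Wortman, J. 2008. Regret to the best vs. regret to the average. *Machine Learning* 72.
- Foster, D.; Kakade, S.; Qian, J.; and Rakhlin, A. 2021. The statistical complexity of interactive decision making. arXiv:2112.13487.
- Fudenberg, D., and Levine, D. 1993. Self-confirming equilibrium. *Econometrica* 61.
- Ganzfried, S., and Sandholm, T. 2015. Safe opponent exploitation. *ACM Trans. Econ. Comput.* 3.
- Goldman, A., and Tucker, A. 1956. Theory of linear programming. In *Linear Inequalities and Related Systems*.
- Graves, T., and Lai, T. L. 1997. Asymptotically efficient adaptive choice of control laws in controlled Markov chains. *SIAM J. Control Optim.* 35.
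- Grötschel, M.; Lovász, L.; and Schrijver, A. 1988. *Geometric Algorithms and Combinatorial Optimization*. Springer.
- Grünwald, P.; de Heide, R.; and Koolen, W. 2024. Safe testing. *J. R. Stat. Soc. B* 86.
- Guo, J. 2026. Safe observation capacity for opponent exploitation under showdown censoring. arXiv:2608.09954.
- Johanson, M.; Zinkevich, M.; and Bowling, M. 2007. Computing robust counter-strategies. *NIPS*.
- Kelly, J. 1956. A new interpretation of information rate. *Bell Syst. Tech. J.* 35.
- Kuhn, H. 1950. A simplified two-person poker. In *Contributions to the Theory of Games I*.
- Lattimore, T. 2015. The Pareto regret frontier for bandits. *NIPS*.
- Lattimore, T., and Szepesvári, C. 2020. Exploration by optimisation in partial monitoring. *COLT*.
- Li, B., and Huang, L. 2026. Agents that certify their own exploits: Confidence-scheduled restricted responses for safe opponent exploitation. arXiv:2607.28520.
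- McCracken, P., and Bowling, M. 2004. Safe strategies for agent modelling in games. *AAAI Fall Symposium*.
- Müller, A.; Schneider, J.; Skoulakis, S.; Viano, L.; and Cevher, V. 2025. Best of both worlds: Regret minimization versus minimax play. *ICML*. arXiv:2502.11673.
- Orabona, F., and Pál, D. 2016. Coin betting and parameter-free online learning. *NIPS*.
- von Stengel, B. 1996. Efficient computation of behavior strategies. *Games Econ. Behav.* 14.
- Wei, C.-Y., and Luo, H. 2018. More adaptive algorithms for adversarial bandits. *COLT*.
- Wu, Y.; Shariff, R.; Lattimore, T.; and Szepesvári, C. 2016. Conservative bandits. *ICML*.

# Appendix

## A Notation

Let $\varphi(w)=w-w^2/4$, so that $\psi(x_o,q_o)=x_o\varphi(q_o/x_o)$, and set $\psi(0,0)=0$. On the compact convex set $\mathcal Q=\{(x,q):x\in\mathcal X,\ |q_o|\le2x_o\ \forall o\}$, define
$$\rho_L(x,q)=\min_{y'\in\mathcal Y}\Big[\tfrac1Lu(x,y')-\langle q,s(y')\rangle\Big],$$
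$$\Gamma_L(x,q;y)=L\rho_L(x,q)+L\sum_os_o(y)\psi(x_o,q_o).$$
Taking $y'=y$ shows that $\Gamma_L(x,q;y)\le u(x,y)\le1$.

Let $c_t$ be the credit received on hand $t$. Let $I_j$ be the set of hands in phase $j$, let $\tau_j=|I_j|$, and let $C_j=\sum_{t\in I_j}c_t$. A phase that is never reached is empty. The choice of parameters gives
$$\Lambda\ge3,\qquad 1\le J\le3\Lambda,\qquad \sqrt{KT}\le W_J\le2\sqrt{KT},\qquad \ln(TN/\theta)\le\Lambda .$$

If $T<K$, the regret of any agent is at most $2T\le2\sqrt{KT}$, which implies all the upper bounds we claim. When bounding the regret of CBE, we therefore assume $T\ge K$.

## B Proof of Theorems

### B.1 The credit earned in a phase

**Lemma 1.** *For $m\ge0$, $\xi>0$, $w\in\mathbb R$ and $|v|\le2$,*
$$\xi\varphi(w)-\frac{m\xi}4(w-v)^2-18(\xi-1-\ln\xi)\le v+\frac6{m+1}.$$

*Proof.* Put $d=w-v$ and $a=4/(m+1)$. Since $0\le\varphi'(v)\le2$,
$$\varphi(w)-\tfrac m4d^2=\varphi(v)+\varphi'(v)d-\tfrac{m+1}4d^2\le\varphi(v)+a=:p,$$
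and $p\le5$. The maximum over $\xi$ of $\xi p-18(\xi-1-\ln\xi)$ is $-18\ln(1-p/18)$. This is at most $p+p^2/18$, because $-\ln(1-t)\le t+t^2$ for $t\le1/2$.

Since $|\varphi(v)|\le\frac32|v|$ and $a\le4$, we have $p^2\le\frac92v^2+8a$. Hence
$$p+\frac{p^2}{18}\le\varphi(v)+\frac{v^2}4+\frac{13}9a\le v+\frac6{m+1}.\qquad∎$$

**Lemma 2.** *The following hold for every opponent and every phase $j$.*

*(a) With probability one, the credit accumulated in phase $j$ is at all times at least $-\frac34W_j$.*

*(b) For every fixed $(x,q)\in\mathcal Q$,*
$$\mathbb E\,C_j\ge\mathbb E\sum_{t\in I_j}\Gamma_{L_j}(x,q;y_t)-\tfrac34W_j .$$

*Proof.* Write $L=L_j$ and number the hands of the phase $1,2,\dots$. On hand $n$, let $z_n=(x_n,q_n,r_n)$ be the chosen point and $o_n$ the signal. Put $v_n=q_{n,o_n}/x_{n,o_n}$, so that the credit is $L(r_n+v_n)$. Let $S_n$ be the vector $S$ after hand $n$, and define
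$$G_n(x,q,r)=nr+\sum_oS_{n,o}\psi(x_o,q_o)+18\sum_o\ln x_o .$$
Then $F_n=G_{n-1}+r$ and $G_n=F_n+\psi(x_{o_n},q_{o_n})/x_{n,o_n}$.

*One step.* Fix $z=(x,q,r)\in\mathcal D_L$ and write $o=o_n$. Put $\xi=x_o/x_{n,o}$, $w=q_o/x_o$ and $m_n=S_{n-1,o}\,x_{n,o}$.

At $(x_o,q_o)$, the function $\psi$ lies below its tangent plane at $(x_{n,o},q_{n,o})$ by exactly $x_o(w-v_n)^2/4$. Likewise, $\ln x_o$ lies below its tangent by $\xi-1-\ln\xi$. All other terms of $F_n$ are concave, and $\langle\nabla F_n(z_n),z-z_n\rangle\le1/T$. Therefore
$$F_n(z)\le F_n(z_n)+\frac1T-\frac{m_n\xi}4(w-v_n)^2-18(\xi-1-\ln\xi).$$
We have $G_n(z)=F_n(z)+\xi\varphi(w)$ and $F_n(z_n)\le\max G_{n-1}+r_n$, where maxima are over $\mathcal D_L$. Lemma 1 gives
$$\max G_n\le\max G_{n-1}+r_n+v_n+\frac6{m_n+1}+\frac1T. \tag{5}$$

*Summing.* Let $\bar x_o=\max_{x\in\mathcal X}x_o$. On $\mathcal X_\theta$ we have $\theta\bar x_o/N\le x_o\le\bar x_o$. So the successive increments $d_1,d_2,\dots$ of $S_o$ are within a factor $N/\theta$ of one another.

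At the $i$th occurrence of $o$, we have $1/(m_n+1)=d_i/(d_1+\dots+d_i)$. These terms sum to at most
$$1+\ln\Big(\sum_id_i/d_1\Big)\le1+\Lambda .$$
The same bounds on $x_o$ show that $G_0$ varies by at most $18N\Lambda$ on $\mathcal D_L$. Also, $18N\Lambda+6N(1+\Lambda)+1\le K$. Summing (5), we get for every $(x,q,r)\in\mathcal D_L$ and every $n$ that
$$\sum_{i\le n}(r_i+v_i)\ge nr+\sum_oS_{n,o}\psi(x_o,q_o)-K. \tag{6}$$

*Comparison.* Given $(x,q)\in\mathcal Q$, the point $(1-\theta)(x,q,\rho_L(x,q))+\theta(x^c,0,-1/L)$ lies in $\mathcal D_L$. Apply (6) to it, using concavity of $\psi$ and $\psi(x^c_o,0)=0$. The credit after $n$ hands is then at least
$$(1-\theta)L\Big[n\rho_L(x,q)+\sum_oS_{n,o}\psi(x_o,q_o)\Big]-\theta T-KL. \tag{7}$$
Here $KL=W_j/2$ and $\theta T\le W_j/8$. For $x\in\mathcal X^*$ and $q=0$ the bracket is zero, which proves (a).

For (b), note that whether $t\in I_j$ is determined before hand $t$. Given the past, $x_t$ and $y_t$, the expected increment of $S_o$ on that hand is $s_o(y_t)$. Taking expectations in (7) at the end of the phase gives
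$$\mathbb E\,C_j\ge(1-\theta)\,\mathbb E\sum_{t\in I_j}\Gamma_L(x,q;y_t)-\theta T-KL .$$
Since $\Gamma_L\le1$, removing the factor $1-\theta$ costs at most another $\theta T$. ∎

**Lemma 3.** *CBE is $B$-safe. Moreover, the following hold against every opponent.*

*(a) For $j<J$ and fixed $(x,q)\in\mathcal Q$, we have $\mathbb E\sum_{t\in I_j}\Gamma_{L_j}(x,q;y_t)\le2W_j$.*

*(b) The regret is at most $\displaystyle\max_{x\in\mathcal X}\mathbb E\sum_{j<J}\sum_{t\in I_j}u(x,y_t)+3\sqrt{KT}$.*

*(c) The regret is at most $4KT/B$.*

*Proof.* Phase $j$ begins with a bankroll of at least $B+\sum_{i<j}W_i=W_j$. By Lemma 2(a), the bankroll is never negative. By (2), $\mathbb E\,c_t\le\mathbb E\,u(x_t,y_t)$. Together these prove safety.

(a) Taking $y'\in\mathcal Y^*$ in the definition of $\mathcal D_L$ shows that $r\le2$. So each credit in phase $j$ is at most $4L_j\le W_j/4$. For $j<J$ the stopping rule then gives $C_j\le\frac54W_j$. Now apply Lemma 2(b).

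(b) Suppose $L_j\ge1/2$. Given $x\in\mathcal X$, put $q_o=x_ou_o/L_j$. Then $(x,q)\in\mathcal Q$, $\rho_{L_j}(x,q)=0$, and $\Gamma_{L_j}(x,q;y)\ge u(x,y)-1/(4L_j)$. By Lemma 2(b),
$$\mathbb E\sum_{t\in I_j}\big[u(x,y_t)-c_t\big]\le\frac{\mathbb E\tau_j}{4L_j}+\frac34W_j. \tag{8}$$
Since $T\ge K$, we have $L_J\ge\frac12\sqrt{T/K}\ge\frac12$. So (8) applies to the last phase, where its right side is at most $2\sqrt{KT}$. The credits of the earlier phases total at least $-B\ge-\sqrt{KT}$. This proves (b).

(c) If $B<K$, the bound exceeds $2T$. Otherwise (8) applies to every phase. Summing gives $KT/(2B)+3\sqrt{KT}\le4KT/B$. ∎

### B.2 The growth rate

**Lemma 4.** *Against a fixed opponent $y$, every phase $j<J$ satisfies $g_y(L_j)\,\mathbb E\tau_j\le2W_j$.*

*Proof.* By Lemma 3(a), it suffices to show that $\max_{\mathcal Q}\Gamma_L(\cdot,\cdot\,;y)\ge g_y(L)$. Write $s=s(y)$ and $s'=s(y')$. Then $\Gamma_L(x,q;y)$ is the minimum over $y'$ of
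$$u(x,y')+L\sum_o\Big[(s_o-s'_o)q_o-\frac{s_oq_o^2}{4x_o}\Big].$$
This is continuous, concave in $(x,q)$ and affine in $y'$. By the minimax theorem, we may choose $(x,q)$ after $y'$.

Given $y'$ and any $x$, take $q_o=2x_o(s_o-s_o')/(s_o+s_o')$, reading $0/0$ as $0$. The $o$th summand is then at least
$$x_o\frac{(s_o-s'_o)^2}{s_o+s'_o}\ge x_o\big(\sqrt{s_o}-\sqrt{s'_o}\big)^2 .$$
Maximizing over $x$ gives the claim. ∎

**Lemma 5.** *Let $y$ be exploitable, and let $L>0$ satisfy $L\ge64b$ and $g_y(L)\le e(y)/4$. Suppose that an integer $n\le T$ satisfies $n\ge32/e(y)^2$ and $n\,g_y(L)\le L/64$. Then $R^*_T(y;b)\ge n\,e(y)/8$.*

*Proof.* Write $g=g_y(L)$, and let $y'$ attain the minimum in (3). Fix a weakly $b$-safe agent. Let $\mathbb P$ and $\mathbb P'$ be the laws of its seed and signals against $y$ and $y'$ respectively.

Put $h_t=h_{x_t}(y,y')$, so that $u(x_t,y')+Lh_t\le g$ on every hand. Safety against $y'$ gives
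$$\mathbb E'\sum_{t\le n}h_t\le\frac{b+ng}L\le\frac1{32}.$$
By Markov's inequality, the event $E=\{\sum_{t\le n}h_t\le1/2\}$ has $\mathbb P'(E^c)\le1/16$.

We claim that $\mathbb P(E)\ge1/4$. Let $\sigma$ be the largest $k\le n$ with $\sum_{t\le k}h_t\le1/2$. This is a stopping time, because $h_t$ is determined before hand $t$, and $E=\{\sigma=n\}$. Define
$$Z=\prod_{t\le\sigma}\sqrt{\frac{P_{x_t,y}(o_t)}{P_{x_t,y'}(o_t)}},\qquad A=\prod_{t\le\sigma}\Big(1-\frac{h_t}2\Big)\ge\frac34 .$$
Under $\mathbb P'$, the $t$th factor of $Z$ has conditional mean $1-h_t/2$. Hence $\mathbb E'[Z/A]=1$, and so $\mathbb E'Z\ge3/4$.

Also, $\mathbb E'[Z^2\mathbf 1_H]\le\mathbb P(H)$ for each event $H$ determined at time $\sigma$. Applying the Cauchy–Schwarz inequality on $E$ and on $E^c$ gives
$$\tfrac34\le\sqrt{\mathbb P(E)}+\sqrt{\mathbb P'(E^c)}\le\sqrt{\mathbb P(E)}+\tfrac14,$$
which proves the claim.

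Finally, $|u(x_t,y)-u(x_t,y')|\le\|P_{x_t,y}-P_{x_t,y'}\|_1\le2\sqrt{h_t}$. On $E$ we therefore have
$$\sum_{t\le n}u(x_t,y)\le ng+\sqrt{2n}\le n\,e(y)/2 .$$
Each term $e(y)-u(x_t,y)$ is nonnegative, so the regret is at least $\mathbb P(E)\,n\,e(y)/2\ge n\,e(y)/8$. ∎

### B.3 Proof of Theorem 1

Safety was shown in Lemma 3, and the running time is treated in Appendix C. Write $e=e(y)$, $g_j=g_y(L_j)$ and $b=L_0/64=B/(128K)$. By Lemma 3(b), the regret is at most
$$e\sum_{j<J}\mathbb E\tau_j+3\sqrt{KT}. \tag{9}$$
We may assume $e>0$. Put $m_j=\min\{T,L_j/(64g_j)\}$, with $m_j=T$ if $g_j=0$. Lemma 4 and $\tau_j\le T$ give $\mathbb E\tau_j\le256Km_j$. We divide the phases $j<J$ into three groups.

1. Suppose $g_j>e/4$. Lemma 4 gives $e\,\mathbb E\tau_j\le8W_j$. These phases contribute at most $8W_J\le16\sqrt{KT}$ to (9).
2. Suppose $g_j\le e/4$ and $m_j\ge64/e^2$. Lemma 5 applies with $L=L_j$ and $n=\lfloor m_j\rfloor\ge m_j/2$, and gives $R_T^*(y;b)\ge e\,m_j/16$. Each such phase contributes at most $4096K\,R^*_T(y;b)$.
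3. The remaining phases have $m_j<64/e^2$. Their total expected length is at most $\min\{T,\,2^{14}KJ/e^2\}\le128\sqrt{KJT}/e$. They contribute at most $128\sqrt{KJT}$.

The regret is thus at most
$$4096\,KJ\,R_T^*\Big(y;\frac B{128K}\Big)+128\sqrt{KJT}+19\sqrt{KT}.$$
Since $K=28N\Lambda$, $J\le3\Lambda$, and $R_T^*$ is nonincreasing in the budget, this implies (4). ∎

### B.4 Proof of Theorem 2

(a) Let $y'$ be a witness. Call a vertex of $\mathcal X$ *costly* if it is not a best response to $y'$. There is a $c>0$ such that every costly vertex $v$ has $u(v,y')\le-c$. Every other vertex has $P_{v,y}=P_{v,y'}$, and hence $u(v,y)=u(v,y')=0$.

Since $P_{x,y}$ is linear in $x$, we may generate each signal by first drawing a vertex with mean $x_t$. Against $y'$, safety implies that a costly vertex is ever drawn with probability at most $b/c$. The processes against $y$ and $y'$ have the same law up to and including the first such draw, so the same bound holds against $y$. The total expected payoff against $y$ is therefore at most $bT/c$.

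(b) Suppose $g_y(L)=0$ for some $L>0$. Then some $y'$ satisfies $u(x,y')+Lh_x(y,y')\le0$ for all $x$. It follows that $y'\in\mathcal Y^*$, and that $h_x(y,y')=0$ for every best response $x$ to $y'$. Thus $y'$ is a witness. Since $y$ is not camouflaged, $g_y(L)>0$ for all $L>0$.

By the Tarski–Seidenberg theorem, $g_y$ is semialgebraic. A semialgebraic function on a half-line is eventually bounded by a power of its argument (Bochnak, Coste, and Roy 1998, Section 2.6). Applying this to $t\mapsto1/g_y(1/t)$ and using monotonicity, we find $c,k>0$ with $g_y(L)\ge c\min\{1,L\}^k$ for all $L>0$.

The phases with $L_j<1$ have $\sum_jW_j\le4K$ and $L_j\ge B/(2K)$. Lemma 4 therefore gives
$$\sum_{j<J}\mathbb E\tau_j\le\frac{8K}c\Big(\frac{2K}B\Big)^k+\frac{2W_J}c .$$
For a fixed game and fixed $B$ we have $K=O(\log T)$, so (9) is $O(\sqrt{T\log T})$.

The decision procedure is given in Appendix C. ∎

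### B.5 Proof of Theorem 3

The last claim of the theorem is Lemma 3(c). For the other two, let $x^\circ$ be a relative interior point of $\mathcal X^*$, and let $O_0=\{o:x^\circ_o>0\}$. Define $\mathrm{off}(x)=\sum_{o\notin O_0}x_o$, which vanishes on $\mathcal X^*$. We say that $y$ and $y'$ *agree* if $s_o(y)=s_o(y')$ for all $o\in O_0$.

**Lemma 6.** *The following are equivalent.*

*(i) Some strategy is camouflaged.*

*(ii) Some exploitable $y$ agrees with some $y'\in\mathcal Y^*$.*

*(iii) There are $c\in(0,1]$, an exploitable $y^1$, and a $y^0\in\mathcal Y^*$ that agrees with $y^1$, such that $u(x,y^0)\le-c\cdot\mathrm{off}(x)$ for all $x\in\mathcal X$.*

*Proof.* Condition (i) implies (ii), because $x^\circ$ is a best response to every witness. Condition (iii) implies (i), because every best response to $y^0$ has $\mathrm{off}(x)=0$.

Assume (ii). Every matrix game has a pair of optimal strategies in which each row is either played with positive probability or is strictly suboptimal against the column strategy (Goldman and Tucker 1956). Apply this to the vertices of $\mathcal X$ and $\mathcal Y$. A vertex with $\mathrm{off}(v)>0$ is played by no optimal mixture. So there are $y^\circ\in\mathcal Y^*$ and $c_0\in(0,1]$ with $u(x,y^\circ)\le-c_0\,\mathrm{off}(x)$ for all $x$.

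Put $y^0=(1-\delta)y'+\delta y^\circ$ and $y^1=(1-\delta)y+\delta y^\circ$, with $\delta>0$ small enough that $y^1$ is exploitable. Then (iii) holds with $c=\delta c_0$. ∎

**Proof of (a).** We first show that a constant fraction of any strategy's profit can be certified using only the signals in $O_0$.

Let $\mathcal A$ be the polytope of pairs $(y,y')$ that agree. By Lemma 6, $e(y')=0$ implies $e(y)=0$ on $\mathcal A$. Cover $\mathcal A$ by finitely many polytopes on which $e(y')$ is linear. Choose $\kappa\ge1$ so that $e(y)\le\kappa e(y')$ at all their vertices. By convexity of $e$, this inequality holds throughout $\mathcal A$.

Fix a vertex $x$ of $\mathcal X$. Then
$$\min_{(y,y')\in\mathcal A}\ \max_{\hat x\in\mathcal X}\big[\kappa u(\hat x,y')-u(x,y)\big]\ge0 .$$
By the minimax theorem, a single $\hat x$ makes the bracket nonnegative on all of $\mathcal A$. Linear programming duality, applied to the equations defining agreement, gives a vector $\lambda$ supported on $O_0$ with
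$$u(x,y)-\langle\lambda,s(y)\rangle\le\kappa u(\hat x,y')-\langle\lambda,s(y')\rangle\qquad\text{for all }y,y'\in\mathcal Y .$$
Since $\langle x^\circ,s(y)\rangle=1$ for all $y$, we can add a multiple of $x^\circ$ to $\lambda$ so that zero separates the two sides. Then
$$u(x,y)\le\langle\lambda,s(y)\rangle\le\kappa\,u(\hat x,y)\qquad\text{for all }y\in\mathcal Y. \tag{10}$$

Let $D\ge1$ bound $|\lambda_o|/(\kappa x^\circ_o)$ over all $o\in O_0$ and all the finitely many vertices $x$. Put $\varepsilon=\sqrt{K/T}$. If $\varepsilon D>1$, the regret is at most $2T\le2D\sqrt{KT}$, so assume $\varepsilon D\le1$.

For $j<J$, put $\eta=\varepsilon L_j<1/2$, and let
$$x'=(1-\eta)x^\circ+\eta\hat x,\qquad q=\varepsilon\lambda/\kappa .$$
Then $|q_o|\le2\varepsilon Dx'_o$, so $(x',q)\in\mathcal Q$. By (10), every $y'$ satisfies
$$u(x',y')\ge\eta\,u(\hat x,y')\ge L_j\langle q,s(y')\rangle,$$
so $\rho_{L_j}(x',q)\ge0$. Using (10) again,
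$$\Gamma_{L_j}(x',q;y)\ge L_j\Big[\frac\varepsilon\kappa u(x,y)-\varepsilon^2D^2\Big].$$
Lemma 3(a), with $2W_j=4KL_j$, now gives
$$\mathbb E\sum_{t\in I_j}u(x,y_t)\le\kappa\Big(\frac{4K}\varepsilon+\varepsilon D^2\,\mathbb E\tau_j\Big).$$
Sum over $j<J$ and apply Lemma 3(b), whose maximum is attained at a vertex. The regret is at most
$$\big(\kappa(4J+D^2)+3\big)\sqrt{KT}\le C_G\Lambda^{3/2}\sqrt T .$$

**Proof of (b).** Take $c$, $y^0$ and $y^1$ from Lemma 6(iii). Put $y^a=(1-a)y^0+ay^1$ and $\Delta_o=s_o(y^1)-s_o(y^0)$. Then $|\Delta_o|\le1$, and $\Delta_o=0$ on $O_0$. Consequently $u(x,y^a)\le(a-c)\,\mathrm{off}(x)$.

Let $a_0$ be the largest $a\in[0,1]$ with $e(y^a)=0$. Then $c\le a_0<1$, so $\mu=\min\{a_0,1-a_0\}$ is positive. Since $e(y^a)$ is convex and piecewise linear in $a$, there is a $c'>0$ with $e(y^{a_0+\varepsilon})\ge c'\varepsilon$ for $0\le\varepsilon\le1-a_0$.

Set $L=64B$ and $\varepsilon=c\mu/(2L)\le\mu/2$. Let $y=y^{a_0+\varepsilon}$ and $y'=y^{a_0-\varepsilon}$. The strategy $y'$ mixes $y^0$, with weight $\varepsilon/a_0$, and the equilibrium strategy $y^{a_0}$. Hence
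$$u(x,y')\le-c\,\varepsilon\,\mathrm{off}(x).$$
Both $s_o(y)$ and $s_o(y')$ are at least $\mu|\Delta_o|/2$, and they differ by $2\varepsilon|\Delta_o|$. Hence
$$h_x(y,y')\le\frac{2\varepsilon^2}\mu\,\mathrm{off}(x).$$
By the choice of $\varepsilon$, we get $u(x,y')+Lh_x(y,y')\le0$ for all $x$. That is, $g_y(L)=0$.

We also have $e(y)\ge cc'\mu/(128B)$. If $c_G$ is small enough, $B\le c_G\sqrt T$ implies $T\ge32/e(y)^2$. Lemma 5 with $n=T$ then gives
$$R_T^*(y;B)\ge T\,e(y)/8\ge c_GT/B.\qquad∎$$

## C Computation

**Running time of CBE.** Separation over the polytope $\mathcal D_L$ requires checking explicit linear inequalities and computing one best response for the opponent. On $\mathcal D_L$ we have $x_o\ge\theta\bar x_o/N$ and $|q_o|\le2x_o$. So the gradient of $F_n$, its Lipschitz constant $\ell$, and the diameter $d$ of $\mathcal D_L$ all have bounds of polynomial bit length.

If $z\in\mathcal D_L$ is within $\zeta$ of optimal, moving from $z$ toward any $z'\in\mathcal D_L$ shows that
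$$\langle\nabla F_n(z),z'-z\rangle\le\max\{2\zeta,\ d\sqrt{2\ell\zeta}\}.$$
The accuracy required in step (a) therefore needs only polynomially many bits. The ellipsoid method, run in the affine hull of $\mathcal D_L$, reaches it in polynomial time (Grötschel, Lovász, and Schrijver 1988).

**Deciding camouflage.** Given an exploitable $y$, start from $\mathcal Y_0=\mathcal Y^*$. While $\mathcal Y_i$ is nonempty, take a relative interior point $y_i$ of it. Let $E_i$ be the set of signals $o$ with $x_o>0$ for some best response $x$ to $y_i$, and solve the next problem with the opponent further constrained to
$$\mathcal Y_{i+1}=\{y'\in\mathcal Y_i:\ s_o(y')=s_o(y)\text{ for all }o\in E_i\}.$$

For a best response $x$ to $y_i$, the linear function $u(x,\cdot)$ is nonpositive on $\mathcal Y_i$ and vanishes at a relative interior point. It therefore vanishes on $\mathcal Y_i$, so $x$ is a best response to every member of $\mathcal Y_i$. By induction, every witness lies in every $\mathcal Y_i$. At each step there are three possibilities.

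- If $\mathcal Y_{i+1}$ is empty, there is no witness.
- If $\mathcal Y_{i+1}=\mathcal Y_i$, then $y_i$ is a witness.
- Otherwise the dimension drops, which can happen at most $\dim\mathcal Y$ times.

By duality, $\mathcal Y^*$ is the projection of a polyhedron of polynomial size, and each $\mathcal Y_i$ adds at most $N$ equations to it. Thus each step takes polynomially many linear programs of polynomial size. ∎
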